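\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\va{|0\rangle}
\newcommand\half{\tfrac12}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Intermediate vertex algebras of arbitrary conformal embeddings}
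\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple intermediate vertex algebras of an arbitrary conformal embedding of a reductive Lie algebra in a semisimple Lie algebra at level one. In particular we prove the conjecture of Kac, M\"oseneder Frajria, Papi and Xu on simple current extensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\g$ be a finite-dimensional complex semisimple Lie algebra and let $V=V_1(\g)$ be its simple affine vertex algebra, of level one on each simple ideal. A reductive subalgebra $\fk\subset\g$ generates an affine vertex subalgebra $V(\fk)\subset V$. The embedding $\fk\hookrightarrow\g$ is \emph{conformal} when the Sugawara vectors of $V(\fk)$ and $V$ agree. We study the \emph{intermediate} vertex algebras $V(\fk)\subset W\subset V$.

An irreducible module is a \emph{simple current} if its fusion product with every irreducible module is irreducible. A \emph{simple current extension} of $V(\fk)$ is a simple conformal extension graded by an abelian group, whose homogeneous components are simple currents and whose neutral component is $V(\fk)$. Such extensions arise inside $V$ as follows. Let $G$ be the simply connected group of $\g$, and let $\pi_1(\fk)$ be the fundamental group of the connected subgroup of $G$ with Lie algebra $\fk$. Each element of $\pi_1(\fk)$ labels a simple current occurring exactly once in $V$. Those labelled by a subgroup $\Gamma$ add up to a simple current extension $V(\fk,\Gamma)$.

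Kac, M\"oseneder Frajria, Papi and Xu \cite[Theorem 1.1]{KMPX} proved that, if $\g$ is simple of classical type and $\fk$ is maximal, then every simple intermediate algebra other than $V$ is a simple current extension of $V(\fk)$. They conjectured that this holds for every conformal embedding \cite[Conjecture 1.1]{KMPX}. Our first result, contained in Theorem \ref{main} below, removes both the restriction on the type and the maximality.

\begin{theorem}\label{A}
Let $\g$ be simple and let $\fk\hookrightarrow\g$ be any conformal embedding. Let $W$ be a simple intermediate vertex algebra and let $\fu=W_1$ be its Lie algebra of conformal weight one. Then $W=V(\fu,\Gamma)$ for a unique subgroup $\Gamma\subset\pi_1(\fu)$. In particular, if $\fk$ is maximal, then $W=V$ or $W$ is a simple current extension of $V(\fk)$.
\end{theorem}

For non-maximal $\fk$ one has to replace $\fk$ by $W_1$, as we did. For instance, the chain $A_1\times F_4\subset G_2\times F_4\subset E_8$ gives an intermediate algebra $V(G_2\times F_4)$ which is not a simple current extension of $V(A_1\times F_4)$; see Example \ref{G2}. When $\fk$ is semisimple, every intermediate algebra is simple (Proposition \ref{auto}).

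For semisimple $\g$ a new phenomenon appears. The following statement collects Theorems \ref{main} and \ref{orb} and Proposition \ref{counter}.

\begin{theorem}\label{B}
Let $\g$ be semisimple and let $\fk\hookrightarrow\g$ be any conformal embedding.
\begin{enumerate}
\item The conclusion of Theorem \ref{A} holds if at most one simple ideal of type $E$ is not contained in $\fk$. In particular it holds for every maximal $\fk$.
\item In general, the simple intermediate algebras are exactly the fixed point algebras $V(\fl,\Gamma)^H$, where $\fl\supset\fk$ is a conformal subalgebra, $\Gamma$ is a subgroup of $\pi_1(\fl)$, and $H$ is a finite group of automorphisms of $V(\fl,\Gamma)$ fixing $\fk$ pointwise.
\item If $\g$ has two simple ideals of type $E$, the conclusion of Theorem \ref{A} fails for some $\fk$.
\end{enumerate}
\end{theorem}

Let us recall what was known. Xu \cite{Xu} treated four infinite series of conformal embeddings by subfactor methods, motivated by a generalization of Wall's conjecture which we do not address here. Besides the classical types, \cite{KMPX} covers the maximal regular subalgebras of the exceptional algebras and reduces the remaining maximal embeddings to six cases. Four of these are settled there under a rationality assumption, while $A_1\times A_2\hookrightarrow E_8$ and $A_1\times G_2\hookrightarrow E_7$ are left open. For some simple $\fk$ of small rank all conformal extensions of $V(\fk)$ have since been classified; see Gannon \cite{Gan}. We know of no earlier general result on non-maximal embeddings.

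The proofs in \cite{KMPX} rest on explicit branching rules, taken from \cite{CKMP} and \cite{KS}. We replace these by one formula valid for all conformal embeddings (Theorem \ref{deco}). Let $Q^\vee$ be the coroot lattice of $\g$, let $\bar\alpha$ be the projection of $\alpha$ to a Cartan subalgebra of $\fk$, and let $\Delta(\lambda)$ be the conformal weight of the $V(\fk)$-module $L(\lambda)$. Then
\begin{equation}\label{intro}
V=\bigoplus_{\alpha\in Q^\vee,\ |\alpha|^2/2=\Delta(\bar\alpha)}L(\bar\alpha),
\end{equation}
and the singular vectors are spanned by extremal weight vectors of $V$. This is analogous to Kostant's description \cite{Ko} of the top Casimir eigenspaces in $\bigwedge\g$ by decomposable vectors. The step from singular vectors to intermediate algebras is a coordinate-free form of an idea of \cite{KMPX}: pairing a singular vector of $W$ with a dual vector produces a current, which has to lie in $W_1$. No classification of conformal embeddings enters the proofs of Theorems \ref{A} and \ref{B}.

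Section \ref{E8} outlines the argument for $E_8$. Section \ref{prel} gathers the facts we need on vertex algebras and conformal embeddings. We prove \eqref{intro} in Section \ref{dec}, Theorem \ref{A} in Section \ref{int}, and the rest of Theorem \ref{B} in Section \ref{ss}. Section \ref{tab} lists the answer in the six cases mentioned above.

\subsubsection*{Notational conventions}
The simple ideals of $\g$ are $\g_1,\dots,\g_r$. The invariant form $(\cdot|\cdot)$ on $\g$ is normalized so that the long roots of each $\g_i$ have square length $2$, and $|x|^2=(x|x)$. We use this form, and its restrictions, to identify all Cartan subalgebras with their duals. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$. The Sugawara vector of $V$ is $\omega$, with modes $L_n$, and $W_n$ is the subspace of $W$ of conformal weight $n$. For subspaces $A,B\subset V$ we let $A\cdot B$ be the span of all $a_{(n)}b$ with $a\in A$, $b\in B$.

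\section{The case of $E_8$}\label{E8}
This section is an outline; complete proofs follow. Let $\g=E_8$, so that $V$ is the vertex algebra of the root lattice $Q$, and let $\ft$ be a Cartan subalgebra of $\fk$.

A vector of conformal weight $n$ and $\g$-weight $\mu$ satisfies $n\ge|\mu|^2/2$, with equality only for the lattice vector $e^\mu$. The Casimir inequality for $\widehat\fk$ gives $n\ge\Delta(\bar\mu)$, with equality exactly for singular vectors. Applying it also to $e^\mu$, we get
$$n\ge|\mu|^2/2\ge\Delta(\bar\mu).$$
Hence the singular vectors are spanned by the $e^\alpha$ with $|\alpha|^2/2=\Delta(\bar\alpha)$, which is \eqref{intro}.

Completing the square in this equation and using the strange formula gives $|\alpha-\bar\alpha|^2\le c/12$, where $c=8$ is the central charge. The singular vectors of a given weight form an irreducible module $M$ for the centralizer of $\ft$ in $\g$. The bound $2/3$ leaves room only for one-dimensional modules and for the defining representations of $sl(2)$ and $sl(3)$.

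Now let $W$ be simple with $W_1=\fk$. The zero mode of a current orthogonal to $\fk$ maps $W$ into its orthogonal complement, so it has no eigenvector in $W$ with nonzero eigenvalue. If $W$ meets $M$ nontrivially, this forces first $\dim M=1$ and then $\alpha\in\ft$. The modules $L(\alpha)$ with $\alpha\in\ft$ are simple currents.

\section{Vertex algebras and conformal embeddings}\label{prel}
\subsection{Simple subalgebras}
We shall often use the following result of Dong and Mason.

\begin{lemma}[{\cite[Lemma 3.1]{DM}}]\label{inj}
If $U$ is a simple vertex operator algebra, then the map $Y:U\otimes U\to U((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective.
\end{lemma}

In particular $A\cdot B\neq0$ for nonzero subspaces $A,B\subset U$. Applying the lemma twice, the map $a\otimes b\otimes c\mapsto Y(a,z)Y(b,x)c\in U((z))((x))$ is injective too.

By \cite{Li}, $V$ has a unique nondegenerate symmetric bilinear form with $\langle\va,\va\rangle=1$ and
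\begin{equation}\label{inv}
\langle Y(a,z)b,c\rangle=\langle b,Y(e^{zL_1}(-z^{-2})^{L_0}a,z^{-1})c\rangle .
\end{equation}
Different $V_n$ are orthogonal, and for $a,b\in V_n$
\begin{equation}\label{form}
\langle a,b\rangle\va=(-1)^n\sum_{k\ge0}\frac1{k!}(L_1^ka)_{(2n-k-1)}b .
\end{equation}
On the weight one space $\g$ this form is $-(\cdot|\cdot)$.

\begin{lemma}\label{perp}
A vertex subalgebra $W\subset V$ containing $\omega$ is simple if and only if $\langle\cdot,\cdot\rangle$ is nondegenerate on $W$. In that case $V=W\oplus W^\perp$ as $W$-modules, and
\begin{equation}\label{key}
x_{(0)}W\subset W^\perp\quad\text{for all $x\in\g$ orthogonal to $W_1$.}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{inv}, $W^\perp$ is a $W$-submodule, so $W\cap W^\perp$ is a proper ideal of $W$. Conversely, a proper ideal is graded and does not contain $\va$. It is therefore orthogonal to $\va$, and hence to $W$ by \eqref{inv}. If $x\in\g$ is orthogonal to $W_1$, then $x\in W^\perp$, and \eqref{key} follows by skew-symmetry.
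\end{proof}

\subsection{Conformal subalgebras}
A reductive subalgebra $\fk\subset\g$ is \emph{conformal} if $(\cdot|\cdot)$ is nondegenerate on $\fk$ and the Sugawara vector $\omega_\fk$ of $V(\fk)$ equals $\omega$. It is \emph{maximal} if it is maximal among proper conformal subalgebras. The center of $\fk$ is denoted by $\fz(\fk)$. The next facts are standard.

\begin{lemma}\label{conf}
Let $\fk\subset\g$ be conformal.
\begin{enumerate}
\item The centralizer of $\fk$ in $\g$ is $\fz(\fk)$, and $\fk$ is the Lie algebra of a connected reductive subgroup $K\subset G$.
\item $\fk=\bigoplus_i(\fk\cap\g_i)$, and $\fk\cap\g_i$ is conformal in $\g_i$.
\item Every subalgebra $\fu\supset\fk$ on which $(\cdot|\cdot)$ is nondegenerate is conformal. In particular $W_1$ is conformal for every simple intermediate algebra $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\g=\fk\oplus\fk^\perp$ as $\fk$-modules. If $x\in\fk^\perp$ centralizes $\fk$, then $x$ commutes with $V(\fk)$, so $x=L_0x=0$. Hence the centralizer is $\fz(\fk)$, which is therefore algebraic. A nilpotent element of $\fz(\fk)$ is orthogonal to $\fz(\fk)$, hence zero. So $\fz(\fk)$ is the Lie algebra of a torus.

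(2) Being a centralizer, $\fz(\fk)$ is the sum of its intersections with the $\g_i$. Let $p_i:\g\to\g_i$ be the projection. For $i\ne j$, the component of $\omega$ in $\g_i\otimes\g_j\subset V_2$ is zero. That of $\omega_\fk$ is a sum over the simple ideals $\fs$ of $\fk$ of positive multiples of $\sum_ap_i(x_a)\otimes p_j(x_a)$, where $\{x_a\}$ is an orthonormal basis of $\fs$. The sum of the spaces $p_i(\fs)$ is direct, so each of these tensors vanishes. Thus each $\fs$ lies in a single $\g_i$. Comparing components in $\omega_\fk=\omega$ gives the second claim.

(3) A multiple of $(\cdot|\cdot)$ is a trace form, so $\fu$ is reductive \cite[\S6.4, Proposition 5]{Bou}. The vector $\omega-\omega_\fu$ commutes with $V(\fu)$, which contains $\omega_\fk=\omega$. Hence $2(\omega-\omega_\fu)=L_0(\omega-\omega_\fu)=0$.
\end{proof}

\subsection{The Casimir inequality}
Fix a conformal subalgebra $\fk$, a Cartan subalgebra $\ft$ and positive roots for $\fk$, and a Cartan subalgebra $\h\supset\ft$ of $\g$. Let $Q^\vee\subset\h$ be the coroot lattice and $\h_\R$ its real span. By Lemma \ref{conf}, $\ft_\R=\ft\cap\h_\R$ is a real form of $\ft$. Restricting a weight $\mu\in\h_\R$ to $\ft$ amounts to taking its orthogonal projection $\bar\mu\in\ft_\R$.

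Let $\fs_j$ be the simple ideals of $\fk$, with levels $\ell_j$, dual Coxeter numbers $h_j^\vee$ and Weyl vectors $\rho_j$. On $\fs_j$ the form $(\cdot|\cdot)$ is $\ell_j$ times the normalized form. For $\lambda\in\ft_\R$, with components $\lambda_0\in\fz(\fk)$ and $\lambda_j\in\fs_j$, set
\begin{equation}\label{Delta}
\Delta(\lambda)=\half|\lambda_0|^2+\sum_j\frac{\kappa_j}2(\lambda_j+2\rho_j|\lambda_j),\qquad \kappa_j=\frac{\ell_j}{\ell_j+h_j^\vee}.
\end{equation}
The quadratic part $q$ of $\Delta$ is positive definite on $\ft_\R$.

Choose a compact form of $\g$ whose conjugation preserves $\fk$. Every irreducible integrable $\widehat\g$-module $L$ of level one is a unitary $V$-module \cite[Theorem 11.7]{Kac}. Hence it is a direct sum of irreducible highest weight $V(\fk)$-modules $L(\lambda)$. Since $\omega_\fk=\omega$, a singular (that is, $\widehat\fk$-highest weight) vector of weight $\lambda$ has conformal weight $\Delta(\lambda)$. We say that $(n,\mu)$ is a weight of $L$ if some nonzero vector has conformal weight $n$ and $\h$-weight $\mu$.

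\begin{lemma}\label{cas}
Every weight $(n,\mu)$ of $L$ satisfies $n\ge\Delta(\bar\mu)$. The singular vectors of weight $\lambda$ are exactly the nonzero vectors of $\ft$-weight $\lambda$ and conformal weight $\Delta(\lambda)$.
\end{lemma}
\begin{proof}
By \cite[Proposition 11.4]{Kac}, the weights $\nu$ of an integrable module with highest weight $\Lambda$ satisfy $|\nu+\widehat\rho|^2\le|\Lambda+\widehat\rho|^2$, with equality only for $\nu=\Lambda$. Apply this to each simple factor of each summand $L(\lambda)$ of $L$. For the Heisenberg factor the corresponding statement is obvious.
\end{proof}

Translation by $\alpha\in Q^\vee$ in the affine Weyl group permutes the weights of $L$ by
\begin{equation}\label{trans}
(n,\mu)\mapsto\bigl(n+(\alpha|\mu)+\half|\alpha|^2,\ \mu+\alpha\bigr).
\end{equation}
So the extremal weights of $V$ are the $(\half|\alpha|^2,\alpha)$ with $\alpha\in Q^\vee$. They have multiplicity one, and we fix a nonzero vector $e^\alpha$ of each of these weights.

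\section{A decomposition formula for conformal embeddings}\label{dec}
Let $M_\lambda\subset V$ be the space spanned by the singular vectors of weight $\lambda$, and let $\fm$ be the centralizer of $\ft$ in $\g$. The roots of $\fm$ are the roots $\beta$ of $\g$ with $\bar\beta=0$. By Lemma \ref{cas}, $\fm$ acts on $M_\lambda$ by zero modes. Set
$$Z=\{\alpha\in Q^\vee\mid\half|\alpha|^2=\Delta(\bar\alpha)\},$$
so that $e^\alpha$ is singular if and only if $\alpha\in Z$.

\begin{lemma}\label{irr}
Let $\g$ be simple. If $M_\lambda\ne0$, then $M_\lambda$ is an irreducible $\fm$-module. For a suitable choice of positive roots of $\fm$, its highest weight vector is $e^\alpha$ for some $\alpha\in Z$.
\end{lemma}
\begin{proof}
Define $\xi\in\ft_\R$ by $\Delta(\nu)=\Delta(\lambda)+(\xi|\nu-\lambda)+q(\nu-\lambda)$, and set $D=L_0-\xi_{(0)}$. By Lemma \ref{cas}, the eigenvalue of $D$ on the weight $(n,\mu)$ is
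$$n-(\xi|\bar\mu)\ \ge\ \Delta(\lambda)-(\xi|\lambda)+q(\bar\mu-\lambda).$$
Hence $M_\lambda$ is the eigenspace of $D$ for its least eigenvalue.

A root vector of $\widehat\g$ for the root $\beta+j\delta$ changes the eigenvalue of $D$ by $-(j+(\beta|\xi))$. The point $\xi$ lies in the closure of some alcove. So there is an element $w$ of the affine Weyl group such that $j+(\beta|\xi)\ge0$ whenever $w^{-1}(\beta+j\delta)$ is positive. With respect to this new positive system, the highest weight vector of $V$ is an extremal vector $e^\alpha$. It generates $V$ under the negative root vectors, none of which lowers $D$. Therefore $e^\alpha\in M_\lambda$, and $e^\alpha$ generates $M_\lambda$ under the negative root vectors that commute with $D$.

These root vectors preserve $M_\lambda$, on which $L_0$ and $\ft$ act by scalars. So they act on it by zero unless $j=0$ and $\bar\beta=0$, that is, unless they lie in $\fm$. Thus $M_\lambda$ is a finite-dimensional highest weight module for the reductive Lie algebra $\fm$, and it is irreducible.
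\end{proof}

\begin{lemma}\label{class}
If $\g$ is simple of classical type, then every $\alpha\in Z$ is orthogonal to the roots of $\fm$.
\end{lemma}
\begin{proof}
The defining representation $N$ of $\g$ and its dual are the top spaces of level one modules. Their conformal weight $h_N$ is $\frac{n-1}{2n}$ for $sl(n)$, $\half$ for $so(n)$ with $n\ge5$, and $\frac{2n+1}{4n+8}$ for $sp(2n)$. In all cases $h_N\le\half$, and every root of $\g$ is a difference of two weights of $N$.

Suppose that a root $\beta=\varepsilon-\varepsilon'$ of $\fm$ satisfies $(\alpha|\beta)\ge1$, where $\varepsilon,\varepsilon'$ are weights of $N$. Set $\lambda=\bar\alpha$ and $\eta=\bar\varepsilon=\bar\varepsilon'$. Translate the weights $(h_N,-\varepsilon)$ and $(h_N,\varepsilon')$ by $\alpha$ as in \eqref{trans}, and apply Lemma \ref{cas}. Since $\half|\alpha|^2=\Delta(\lambda)$, we obtain
$$h_N-(\alpha|\varepsilon)\ge\Delta(\lambda-\eta)-\Delta(\lambda),\qquad
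h_N+(\alpha|\varepsilon')\ge\Delta(\lambda+\eta)-\Delta(\lambda).$$
Adding these gives $0\ge2h_N-(\alpha|\beta)\ge2q(\eta)$, so $\eta=0$. The two inequalities now yield $(\alpha|\varepsilon)\le\half$ and $(\alpha|\varepsilon')\ge-\half$. Both numbers are integers, so $(\alpha|\beta)\le0$, a contradiction. As $(\alpha|\beta)\in\Z$ and $-\beta$ is also a root of $\fm$, the lemma follows.
\end{proof}

\begin{lemma}\label{bound}
Let $c$ be the central charge of $V$. Then $|\alpha-\bar\alpha|^2\le c/12$ for all $\alpha\in Z$.
\end{lemma}
\begin{proof}
Set $\lambda=\bar\alpha$. By \eqref{Delta},
$$\half|\alpha-\lambda|^2=\Delta(\lambda)-\half|\lambda|^2
=\sum_j\Bigl(\kappa_j(\rho_j|\lambda_j)-\frac{1-\kappa_j}2|\lambda_j|^2\Bigr)
\le\sum_j\frac{\kappa_j^2|\rho_j|^2}{2(1-\kappa_j)} .$$
In our normalization the strange formula reads $|\rho_j|^2=h_j^\vee\dim\fs_j/(12\ell_j)$. So the $j$-th term on the right equals $\kappa_j\dim\fs_j/24$. Finally, $c=\dim\fz(\fk)+\sum_j\kappa_j\dim\fs_j$.
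\end{proof}

\begin{theorem}\label{deco}
For every conformal embedding $\fk\hookrightarrow\g$, the vectors $e^\alpha$ with $\alpha\in Z$ and $\bar\alpha=\lambda$ form a basis of $M_\lambda$. Thus
$$V=\bigoplus_{\alpha\in Z}L(\bar\alpha).$$
If $\g$ is simple, then $\dim M_\lambda\le3$, and $\dim M_\lambda\le1$ unless $\g$ is of type $E$. Moreover the image of $[\fm,\fm]$ in $\End M_\lambda$ is then $sl(M_\lambda)$.
\end{theorem}
\begin{proof}
By Lemma \ref{conf}(2), $V$ and $M_\lambda$ are tensor products over the simple ideals of $\g$. By Lemma \ref{cas}, $Z$ is the product of the corresponding sets. So we may assume that $\g$ is simple. Let $M_\lambda\neq0$ and let $\alpha$ be as in Lemma \ref{irr}. If $\alpha$ is orthogonal to the roots of $\fm$, then $M_\lambda=\C e^\alpha$ and we are done. By Lemma \ref{class} this covers the classical types.

Suppose that $(\alpha|\beta)\ne0$ for some root $\beta$ of $\fm$. Since $(\alpha-\bar\alpha|\beta)=(\alpha|\beta)$ is an integer and $|\beta|^2\le2$, we get $|\alpha-\bar\alpha|^2\ge\half$. Lemma \ref{bound} gives $c\ge6$. This excludes $G_2$ and $F_4$, for which $c=14/5$ and $c=26/5$.

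So $\g$ is of type $E$ and $c\le8$. The highest weight of $M_\lambda$ for $[\fm,\fm]$ is the projection of $\alpha-\bar\alpha$ to the span of the roots of $\fm$, so its square length is at most $2/3$. The least square length of a nonzero weight is $n/(n+1)$ in type $A_n$, and at least $1$ in types $D$ and $E$. Hence exactly one simple ideal of $[\fm,\fm]$ acts nontrivially on $M_\lambda$. It is $sl(2)$ or $sl(3)$, and it acts by its defining representation or the dual one. The weights of $M_\lambda$ are then conjugate to $\alpha$ under the Weyl group of $\fm$, so they are all extremal.
\end{proof}

The bound $3$ is attained. For $A_2\times A_2\subset D_4\times D_4\subset E_8$, the tensor product of the adjoint representations of the two factors occurs three times in $E_8$.

\begin{example}\label{G2}
Let $\fk$ be the principal $sl(2)$ in $G_2$, of level $28$. If $\alpha\in Q^\vee$ has height $j$, then $\bar\alpha$ is $2j$ times the fundamental weight and $\Delta(\bar\alpha)=j(j+1)/30$. The set $Z$ has four elements, with $(\half|\alpha|^2,j)=(0,0),(1,5),(3,9),(7,14)$. We recover $V=L(0)\oplus L(10)\oplus L(18)\oplus L(28)$. Only the first and last summands are simple currents.
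\end{example}

\section{Intermediate vertex subalgebras}\label{int}
Let $Q_\fk^\vee$ be the coroot lattice of $\fk$. Since $G$ is simply connected, $Q^\vee\cap\ft$ is the cocharacter lattice of a maximal torus of $K$. Therefore
$$\pi_1(\fk)=(Q^\vee\cap\ft)/Q^\vee_\fk .$$
An element $\alpha\in Q^\vee\cap\ft$ is integral on the roots of $\fk$, because these are restrictions of roots of $\g$. So every class in $\pi_1(\fk)$ has a unique representative $\alpha$ with $0\le(\alpha|\beta)\le1$ for all positive roots $\beta$ of $\fk$. We call it \emph{minuscule}; it is a shortest vector in its class.

For minuscule $\alpha$, the highest weight of each simple factor of $L(\alpha)$ is zero or $\ell_j$ times a fundamental weight whose node has coefficient $1$ in the highest root. These modules are simple currents, and their fusion product corresponds to the addition of classes; see \cite{DLM} and \cite[\S4.1]{KMPX}.

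\begin{lemma}\label{sc}
The set $Z\cap\ft$ consists of the minuscule representatives of the classes in $\pi_1(\fk)$. For $\alpha\in Z\cap\ft$, the module $L(\alpha)$ occurs exactly once in $V$.
\end{lemma}
\begin{proof}
Let $\alpha$ be minuscule. Summing over the positive roots $\beta$ of $\fs_j$, we find
$$2(\rho_j|\alpha_j)=\sum_\beta(\beta|\alpha_j)=\sum_\beta(\beta|\alpha_j)^2=\frac{h_j^\vee}{\ell_j}|\alpha_j|^2 .$$
By \eqref{Delta}, $\Delta(\alpha)=\half|\alpha|^2$, so $\alpha\in Z$.

Conversely, any $\alpha\in Z\cap\ft$ is the highest weight of an integrable $\widehat\fk$-module. So $\alpha$ is dominant and $(\alpha|\theta_j^\vee)\le\ell_j$, where $\theta_j$ is the highest root of $\fs_j$. As $\theta_j^\vee=\ell_j\theta_j$, this says that $\alpha$ is minuscule. If $\alpha'\in Z$ has projection $\alpha$, then $|\alpha'|=|\alpha|$, so $\alpha'=\alpha$. The last claim now follows from Theorem \ref{deco}.
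\end{proof}

For $\gamma\in\pi_1(\fk)$ with minuscule representative $\alpha$, let $V^\gamma\cong L(\alpha)$ be the submodule generated by $e^\alpha$. The fusion rules, together with Lemmas \ref{sc} and \ref{inj}, give
\begin{equation}\label{fus}
V^\gamma\cdot V^{\gamma'}=V^{\gamma+\gamma'} .
\end{equation}
The form $\langle\cdot,\cdot\rangle$ pairs $V^\gamma$ nondegenerately with $V^{-\gamma}$ and with no other isotypic component. Hence, for a subgroup $\Gamma\subset\pi_1(\fk)$,
$$V(\fk,\Gamma)=\bigoplus_{\gamma\in\Gamma}V^\gamma$$
is a vertex subalgebra, simple by Lemma \ref{perp}. It is a simple current extension of $V(\fk)$.

Consider the following condition, which is automatic for simple $\g$:
\begin{equation}\tag{E}\label{E}
\text{at most one simple ideal of $\g$ of type $E$ is not contained in $\fk$.}
\end{equation}

\begin{prop}\label{rank}
Assume \eqref{E}. If $W$ is a simple intermediate algebra and $W_1$ has the same rank as $\fk$, then $W=V(\fk,\Gamma)$ for a subgroup $\Gamma\subset\pi_1(\fk)$.
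\end{prop}
\begin{proof}
By assumption $\ft$ is a Cartan subalgebra of $W_1$. An element of $\fm\cap\ft^\perp$ is orthogonal to $\ft$ and to all nonzero $\ft$-weight spaces, hence to $W_1$. By \eqref{key} and $W\cap W^\perp=0$, no such element has an eigenvector in $W$ with nonzero eigenvalue.

Let $0\ne v\in W\cap M_\lambda$. The space $M_\lambda$ is a tensor product over the simple ideals of $\g$. By \eqref{E} and Theorem \ref{deco}, at most one factor has dimension larger than $1$, and $[\fm,\fm]$ induces all of $sl(M_\lambda)$. If $\dim M_\lambda>1$, some element of $[\fm,\fm]\subset\fm\cap\ft^\perp$ has $v$ as an eigenvector with eigenvalue $1$, which is impossible. So $v$ is a multiple of some $e^\alpha$. Each $x\in\h\cap\ft^\perp$ acts on $v$ by $(\alpha|x)$, which must vanish. Thus $\alpha\in Z\cap\ft$.

It follows that $W$ is the sum of the $V^\gamma$ with $\gamma$ in some subset $\Gamma\ni0$. This subset is closed under addition by \eqref{fus}, and under negation by Lemma \ref{perp}.
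\end{proof}

\begin{theorem}\label{main}
Let $\fk\hookrightarrow\g$ be a conformal embedding satisfying \eqref{E}. Consider the pairs $(\fu,\Gamma)$, where $\fu\supset\fk$ is a conformal subalgebra and $\Gamma\subset\pi_1(\fu)$ is a subgroup none of whose nonzero classes contains a vector of square length $2$. The map $(\fu,\Gamma)\mapsto W=V(\fu,\Gamma)$ is a bijection from these pairs onto the simple intermediate vertex algebras, and $\fu=W_1$.

Every maximal conformal embedding satisfies \eqref{E}. For such an embedding, each simple intermediate algebra is $V$ or a simple current extension of $V(\fk)$.
\end{theorem}
\begin{proof}
Let $W$ be a simple intermediate algebra. By Lemma \ref{conf}(3), $\fu=W_1$ is conformal, and it satisfies \eqref{E}. Proposition \ref{rank}, applied to $\fu$, gives $W=V(\fu,\Gamma)$, and $\Gamma$ is determined by $W$. The lowest conformal weight of $V^\gamma$ is $\half|\alpha|^2$, where $\alpha$ is a shortest vector in $\gamma$. So $V(\fu,\Gamma)_1=\fu$ exactly when $\Gamma$ satisfies the stated condition. This proves the bijection.

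By Lemma \ref{conf}(2), a maximal $\fk$ contains all simple ideals of $\g$ but one. For such $\fk$ we have either $W_1=\fk$, or $W_1=\g$ and $W=V$.
\end{proof}

We can also say when the simplicity assumption is needed. The ``if'' part below is a general fact about rational vertex algebras; compare \cite[\S3]{DNRX}.

\begin{prop}\label{auto}
All intermediate vertex algebras are simple if and only if $\fk$ is semisimple.
\end{prop}
\begin{proof}
If $0\ne x\in\fz(\fk)\cap\ft_\R$, the eigenspaces of $x_{(0)}$ with nonnegative eigenvalue add up to an intermediate algebra. Those with positive eigenvalue form a nonzero proper ideal in it.

Let $\fk$ be semisimple. The $V(\fk)$-modules of finite length form a modular tensor category \cite{Hu}. An intermediate algebra $W$ has finite length, so it is a commutative algebra in this category \cite{HKL}. Its ideal objects are its vertex algebra ideals, and their product is $I\cdot J$. By Lemma \ref{inj}, applied to $V$, no nonzero ideal is nilpotent. By the main theorem of \cite{CSZ}, an algebra in a finite tensor category without nonzero nilpotent ideals is a finite product of simple algebras. Since $W_0=\C\va$, there is only one factor.
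\end{proof}

\section{The semisimple case}\label{ss}
Without \eqref{E}, a singular vector of $W$ can be an indecomposable tensor in a product of multiplicity spaces. We show that this is always accounted for by a finite group. Lemma \ref{legs} below is a Goursat-type statement. Its categorical counterparts are \cite[Theorem 3.6]{DNO} and the gluing theorem of \cite{CKM}. We argue directly, since $V(\fk)$ need not be rational. The Tannakian argument for Lemma \ref{gal} is close in spirit to \cite{DW}.

\subsection{A criterion for fixed point subalgebras}
Let $W\subset U$ be simple vertex subalgebras of $V$ containing $\omega$. Let $\End_W(U)$ be the algebra of linear operators on $U$ commuting with all modes of $W$. These operators preserve each $U_n$, and they act coefficientwise on $U((z))$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
\text{every $f\in\End_W(U)$ preserves each space $Y(U_n\otimes U_m)\subset U((z))$.}
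\end{equation}

\begin{lemma}\label{gal}
If \eqref{star} holds, then $W=U^H$, where $H$ is the group of all automorphisms of $U$ fixing $W$ pointwise.
\end{lemma}
\begin{proof}
Write $\mathcal E=\End_W(U)$. By \eqref{star} and Lemma \ref{inj}, for each $f\in\mathcal E$ there is a unique operator $\delta(f)$ on $U\otimes U$ with $f\circ Y=Y\circ\delta(f)$. It preserves each $U_n\otimes U_m$, and $\delta$ is an algebra homomorphism. Since $f$ commutes with $L_{-1}$, skew-symmetry shows that $\delta(f)$ commutes with the flip.

For $w\in W$, $t\in U\otimes U$ and large $N$, locality gives
$$(z-x)^N\,Y\bigl((1\otimes Y(w,x))t\bigr)=(z-x)^N\,Y(w,x)Y(t).$$
Apply $f$, and compare with the same identity for $\delta(f)t$. Multiplication by $(z-x)^N$ is injective on $U((z))((x))$, so Lemma \ref{inj} shows that $\delta(f)$ commutes with $1\otimes Y(w,x)$.

For $a\in U$ and $\varphi\in U^*$, define $c_{\varphi,a}\in\mathcal E^*$ by $c_{\varphi,a}(f)=\varphi(fa)$. Let $\cO$ be the span of these functionals; its dimension is at most countable. Set
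$$(c_{\varphi,a}\,c_{\psi,b})(f)=(\varphi\otimes\psi)\bigl(\delta(f)(a\otimes b)\bigr).$$
The right side is the value of $c_{\psi,b}$ on the operator $u\mapsto(\varphi\otimes1)\delta(f)(a\otimes u)$, which lies in $\mathcal E$ by the previous paragraph. By symmetry, the formula gives a well-defined commutative bilinear map $\cO\times\cO\to\mathcal E^*$.

Its values lie in $\cO$. Indeed, by Lemma \ref{inj}, on $U_n\otimes U_m$ the functional $\varphi\otimes\psi$ is a finite sum of functionals $u\otimes u'\mapsto\chi_k(u_{(k)}u')$ with $\chi_k\in U^*$. For $a\in U_n$ and $b\in U_m$ we then get $c_{\varphi,a}c_{\psi,b}=\sum_kc_{\chi_k,\,a_{(k)}b}$. The functional $\epsilon$ defined by $f\va=\epsilon(f)\va$ is a unit for this product.

Define $\rho:U\to U\otimes\cO$ by requiring that $\rho(a)$, evaluated at $f$, be $fa$. By construction
\begin{equation}\label{hom}
\rho(Y(a,z)b)=Y(\rho(a),z)\rho(b),\qquad\rho(w)=w\otimes\epsilon\quad(w\in W).
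\end{equation}
Apply $\rho$ to the locality identity for $Y(a,z)Y(b,x)c$, and use the injectivity of the triple product noted after Lemma \ref{inj}. We get $o(o'o'')=o'(oo'')$ for all $o,o',o''\in\cO$. Together with commutativity, this shows that $\cO$ is associative.

Composition in $\mathcal E$ induces a comultiplication on $\cO$. It is an algebra homomorphism because $\delta$ is. So $\cO$ is a commutative bialgebra, spanned by the entries of the matrices of $\rho$ on the spaces $U_n$. By \eqref{form} and \eqref{hom}, these matrices preserve the nondegenerate form $\langle\cdot,\cdot\rangle$, so they are invertible over $\cO$. Therefore $\cO$ is a Hopf algebra. By Cartier's theorem \cite[\S11.4]{Wa} it is reduced. As its dimension is at most countable, the Nullstellensatz shows that its characters $\chi:\cO\to\C$ separate its elements.

By \eqref{hom}, each $(1\otimes\chi)\rho$ belongs to $H$. So if $a\in U^H$, then $\rho(a)=a\otimes\epsilon$, that is, $fa=\epsilon(f)a$ for all $f\in\mathcal E$. Taking for $f$ the orthogonal projection of $U$ onto $W$, we get $a\in W$.
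\end{proof}

\subsection{Subalgebras of a tensor product}
Let $W$ be a simple intermediate algebra. Replacing $\fk$ by $W_1$, we assume in this subsection that $W_1=\fk$. Fix $i$ and write $V=A\otimes A'$ with $A=V_1(\g_i)$. Let $B^i=W\cap A$, and let $U^i$ be the smallest subspace of $A$ such that $W\subset U^i\otimes A'$.

\begin{lemma}\label{legs}
$B^i\subset U^i$ are simple vertex subalgebras of $A$, and they satisfy \eqref{star}.
\end{lemma}
\begin{proof}
Write $B=B^i$ and $\fk_i=\fk\cap\g_i$. By Lemma \ref{conf}(2), $W$ contains the Sugawara vectors of both $A$ and $A'$, so it is graded by pairs of conformal weights. Let $\sum a_k\otimes a'_k$ and $\sum b_l\otimes b'_l$ lie in $W$. Taking bihomogeneous components of their products, we see that
\begin{equation}\label{two}
\sum_{k,l}Y(a_k,z)b_l\otimes Y(a'_k,z')b'_l\quad\text{has all its coefficients in $W$.}
\end{equation}
The algebra $B$ is the part of $W$ of $A'$-weight zero. Since $W$ is stable under the Virasoro algebra of $A'$, formulas \eqref{two} and \eqref{form} give
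\begin{equation}\label{con}
\sum_{k,l}\langle a'_k,b'_l\rangle\,Y(a_k,z)b_l\in B((z)).
\end{equation}

The form is nondegenerate on $B$, so $B$ is simple, and $B=V(\fk_i,\Gamma)$ for some $\Gamma$ by Theorem \ref{main}. Thus $B$ is a self-dual sum of isotypic components of the $V(\fk_i)$-module $A$. It is therefore stable under the antilinear involution defining the unitary structure of $A$, and $A$ is a completely reducible $B$-module. Write
$$A=\bigoplus_XN_X\otimes X,\qquad W=\bigoplus_XX\otimes W_X,\qquad W_X\subset N_X\otimes A',$$
where $X$ runs over inequivalent irreducible $B$-modules and $\dim N_X<\infty$. The form identifies $N_{X^*}$ with $N_X^*$, and it pairs $W_X$ nondegenerately with $W_{X^*}$. So the set $\cX=\{X\mid W_X\ne0\}$ is closed under duality.

For $w\in W_X$ and $\tilde w\in W_{\tilde X}$, let $C(w,\tilde w)\in N_X\otimes N_{\tilde X}$ be obtained by contracting with the form of $A'$. We claim that
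\begin{equation}\label{claim}
C(w,\tilde w)=0\ \text{ if }\tilde X\not\cong X^*,\qquad
C(w,\tilde w)=\frac{\langle w,\tilde w\rangle}{\dim N_X}\,\mathrm{Id}_{N_X}\ \text{ if }\tilde X=X^*.
\end{equation}

Let first $\tilde X\not\cong X^*$, and take nonzero $x\in X$, $\tilde x\in\tilde X$. By \eqref{con}, the series $Y(C(w,\tilde w)\otimes x\otimes\tilde x)$ has coefficients in $B$. These coefficients are also orthogonal to $B$, by \eqref{inv}, because $(N_X\otimes X)\cdot B\subset N_X\otimes X$ is orthogonal to $N_{\tilde X}\otimes\tilde X$. So the series vanishes, and $C(w,\tilde w)=0$ by Lemma \ref{inj}.

Let now $\tilde X=X^*$. Choose a $\widehat\fk_i$-singular vector $x\in X$, of weight $\lambda$, and $\tilde x\in X^*$ with $\langle x,\tilde x\rangle=1$. Then $N_X\otimes x$ lies in the space $M_\lambda$ attached to $\fk_i\subset\g_i$. By Theorem \ref{deco}, every traceless $\tau\in\End N_X$ is induced on $N_X\otimes x$ by some $y\in[\fm,\fm]\cap\g_i$. Such a $y$ is orthogonal to $\fk=W_1$. By \eqref{key},
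$$0=\langle y_{(0)}(x\otimes w),\tilde x\otimes\tilde w\rangle=\tr\bigl(\tau\,C(w,\tilde w)\bigr).$$
So $C(w,\tilde w)$ is a scalar. Its trace is $\langle w,\tilde w\rangle$, and \eqref{claim} follows.

Consider the map
$$\Phi:\bigoplus_{X\in\cX}N_X^*\otimes W_X\to A',\qquad\Phi(\varphi\otimes w)=(\varphi\otimes1)w .$$
By \eqref{claim}, the form of $A'$ pulls back under $\Phi$ to a nondegenerate form. Hence $\Phi$ is injective. This has two consequences.

First, if a nonzero $w\in W_X$ is written as $\sum n_k\otimes a'_k$ with $\{n_k\}$ a basis of $N_X$, then the $a'_k$ are linearly independent. In particular $U^i=\bigoplus_{X\in\cX}N_X\otimes X$.

Second, an operator $f$ on $U^i$ commuting with $B$ is a family of operators $f_X\in\End N_X$. We can choose $f'\in\End A'$ with $f'\Phi(\varphi\otimes w)=\Phi((\varphi\circ f_X)\otimes w)$ for all $X$, $\varphi$, $w$. Then $f\otimes1$ and $1\otimes f'$ agree on $W$.

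Now let $X,\tilde X\in\cX$. Choose nonzero $w=\sum n_k\otimes a'_k\in W_X$ and $\tilde w=\sum\tilde n_l\otimes b'_l\in W_{\tilde X}$ as above, and homogeneous $x\in X$, $\tilde x\in\tilde X$. Put $P_{kl}=Y(n_k\otimes x,z)(\tilde n_l\otimes\tilde x)$. By \eqref{two}, the series
$$\Xi=\sum_{k,l}P_{kl}\otimes Y(a'_k,z')b'_l$$
has coefficients in $W$. By Lemma \ref{inj} the series $Y(a'_k,z')b'_l$ are linearly independent. So each of them can be singled out by a linear functional involving finitely many coefficients. Applying these functionals to $\Xi$ shows that every $P_{kl}$ has coefficients in $U^i$. Hence $U^i$ is a subalgebra, and it is simple by Lemma \ref{perp}. Applying them to the identity $(f\otimes1)\Xi=(1\otimes f')\Xi$ shows that $f$ preserves the span of the $P_{kl}$. This is \eqref{star}.
\end{proof}

\subsection{The general classification}

\begin{theorem}\label{orb}
Let $\fk\hookrightarrow\g$ be any conformal embedding. The simple intermediate vertex algebras are exactly the algebras $V(\fl,\Gamma)^H$, where $\fl\supset\fk$ is conformal, $\Gamma\subset\pi_1(\fl)$ is a subgroup, and $H$ is a finite group of automorphisms of $V(\fl,\Gamma)$ fixing $\fk$ pointwise.
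\end{theorem}
\begin{proof}
Such an $H$ fixes $\omega$, so it preserves the form. Hence $V(\fl,\Gamma)^H$ is simple by Lemma \ref{perp}.

Conversely, let $W$ be simple and intermediate. We may assume $W_1=\fk$. Set $U=U^1\otimes\dots\otimes U^r$, so that $W\subset U$. By Lemma \ref{legs} and Theorem \ref{main}, $U^i=V(\fu_i,\Gamma_i)$ with $\fu_i=(U^i)_1$. So $U=V(\fu,\Gamma')$ with $\fu=\bigoplus\fu_i$ and $\Gamma'=\prod\Gamma_i$.

We check \eqref{star} for $W\subset U$. An operator $f\in\End_W(U)$ commutes with $B^1\otimes\dots\otimes B^r$. The isotypic components of $U$ for this algebra are the products of the spaces $N_X\otimes X$, and only finitely many of them meet $\bigoplus_{n\le N}U_n$. So in conformal weights at most $N$, $f$ agrees with a finite sum of operators $f_1\otimes\dots\otimes f_r$ with $f_i\in\End_{B^i}(U^i)$. By Lemma \ref{legs}, these preserve $S=Y(U_n\otimes U_m)$. Thus for $s\in S$ and every $N$ there is $s_N\in S$ agreeing with $fs$ in weights at most $N$. Since $\dim S<\infty$, $s_N$ is independent of $N$ for large $N$. Hence $fs\in S$.

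By Lemma \ref{gal}, $W=U^{\tilde H}$, where $\tilde H$ is the group of automorphisms of $U$ fixing $W$ pointwise. As $U$ is finitely generated, its automorphism group is algebraic \cite{DG}, and $\tilde H$ is a closed subgroup. It remains to remove the identity component $\tilde H^0$.

Let $D\in\Lie\tilde H$. It induces a derivation of $\fu$ which vanishes on $\fk$. By Lemma \ref{conf}(1), $\fk\supset\fz(\fu)$. So this derivation is $\ad x$ for some $x\in[\fu,\fu]$, and $x\in\fz(\fk)$ by the same lemma. Now $D-x_{(0)}$ commutes with $V(\fu)$, so it acts by a scalar on each summand $V^\gamma$ of $V(\fu,\Gamma')$. By \eqref{fus} this scalar is additive in $\gamma$. The projection $\Gamma'\to\fz(\fu)$ has finite kernel and its image is a lattice. Hence the scalar equals $(y|\gamma)$ for some $y\in\fz(\fu)$, and $D=(x+y)_{(0)}$.

Thus $\Lie\tilde H$ consists of the zero modes of a subspace $\fs\subset\fz(\fk)$. Let $\fl=\bigoplus\fl_i$ be the centralizer of $\fs$ in $\fu$. It contains $\fk$, so it is conformal by Lemma \ref{conf}(3), and $\fl_i$ has the same rank as $\fu_i$. Proposition \ref{rank}, applied to $\fl_i\subset\g_i$ and $U^i$, shows that $U=V(\fl,\Gamma'')$ for some $\Gamma''\subset\pi_1(\fl)$. As $\fs$ is central in $\fl$, we get $U^{\tilde H^0}=V(\fl,\Gamma)$, where $\Gamma$ is the subgroup of classes in $\Gamma''$ orthogonal to $\fs$. The finite group $\tilde H/\tilde H^0$ acts on this algebra with fixed points $W$.
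\end{proof}

Finally we show that the finite group cannot be dispensed with.

\begin{prop}\label{counter}
If $\g_1$ and $\g_2$ are of type $E$, there is a simple vertex subalgebra $W\subset V$ such that $W_1$ is conformal and $W$ is not a simple current extension of $V(W_1)$.
\end{prop}
\begin{proof}
Each of $E_6,E_7,E_8$ has an automorphism of order $3$ in the adjoint torus, with fixed subalgebra $sl(3)^3$, $sl(3)\times sl(6)$, $sl(9)$ respectively. The Chevalley involution inverts it, so the two generate a group $S_3$. The fixed subalgebra of $S_3$ is $so(3)^3$, $so(3)\times so(6)$, $so(9)$ respectively. It is conformal, since its central charge is $6$, $7$, $8$ respectively.

Let $S_3$ act diagonally on $V_1(\g_1)\otimes V_1(\g_2)$ and trivially on the other factors of $V$. Then $W=V^{S_3}$ is simple and $\fk=W_1$ is conformal. The two-dimensional irreducible representation $R$ of $S_3$ occurs in $\g_1$ and in $\g_2$. So for $i=1,2$, $V_1(\g_i)$ contains $R\otimes L(\lambda_i)$ for some irreducible $V(\fk\cap\g_i)$-module $L(\lambda_i)$. Let $X$ be the tensor product of $L(\lambda_1)$, $L(\lambda_2)$ and the other factors of $V$. Since $R\otimes R$ has a nonzero invariant, $X$ occurs in $W$. It occurs at least four times in $V$.

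On the other hand, a simple current $X$ occurs at most once in $V$. Indeed, fix a copy of $X^*$ in $V$. Each embedding $j:X\to V$ gives an intertwining operator $Y(j(\cdot),z)|_{X^*}$. As $X$ is a simple current, it takes values in the isotypic component $V(\fk)$, and all these operators are proportional. By Lemma \ref{inj}, all the embeddings $j$ are proportional.
\end{proof}

\section{Computing $\pi_1(\fk)$ in the remaining exceptional cases}\label{tab}
The group $\pi_1(\fk)$ is the kernel of the map from the universal cover of $K$ to $G$. It therefore consists of the central elements acting trivially on a faithful $G$-module. Table 1 records it for the six maximal embeddings singled out in \cite[\S7]{KMPX}, using the known restrictions of the smallest faithful modules (see \cite{MP}). In each case the nontrivial simple currents $V^\gamma$ have conformal weight at least $2$. So by Theorem \ref{main} and Proposition \ref{auto}, the vertex algebras strictly between $V(\fk)$ and $V$ correspond to the nonzero subgroups of $\pi_1(\fk)$. Their number is in the last column.

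\begin{center}\small
\begin{tabular}{l|c|l|c|c}
embedding & levels & restriction & $\pi_1(\fk)$ & number\\ \hline
$A_1\times G_2\hookrightarrow F_4$ & $8,1$ & $26=(5,1)+(3,7)$ & $\Z/2\Z$ & $1$\\
$A_2\hookrightarrow E_6$ & $9$ & $27$ is irreducible & $\Z/3\Z$ & $1$\\
$A_2\hookrightarrow E_7$ & $21$ & $56=28+\overline{28}$ & $\Z/3\Z$ & $1$\\
$C_2\hookrightarrow E_8$ & $12$ & $248=10+84+154$ & $\Z/2\Z$ & $1$\\
$A_1\times A_2\hookrightarrow E_8$ & $16,6$ & $248=(3,1)+(1,8)+(7,8)$ & $\Z/6\Z$ & $3$\\
 & & $\qquad+(5,10)+(5,\overline{10})+(3,27)$ & &\\
$A_1\times G_2\hookrightarrow E_7$ & $7,2$ & $56=(4,7)+(2,14)$ & $0$ & $0$
\end{tabular}

\medskip
Table 1
\end{center}

\end{document}
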